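\documentclass[leqno,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[Korn constants of thin shells]
{Optimal Korn and rigidity constants of thin shells\\ in dimensions four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the blow-up rate of the constant in Korn's inequality on shells of thickness $h$ around a closed hypersurface in $\R^{n+1}$, $n\geq 3$, with no assumption on the signs of the principal curvatures. The rate is $h^{-(4r-2)/(3r-1)}$ whenever the type $r$ of the hypersurface, an integer defined through Poisson brackets, is finite. For a generic hypersurface the exponent is $1$, $6/5$ or $5/4$ in $\R^4$, it is $1$ or $6/5$ in $\R^5$, and it is $1$ in all higher dimensions. The same rate is optimal in the nonlinear rigidity estimate for deformations of low energy.
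\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Korn's inequality, and its nonlinear counterpart due to Friesecke, James and M\"uller \cite{FJMgeo}, are the source of coercivity in mathematical elasticity. On a thin domain the constants in both estimates blow up as the thickness tends to zero. The rate of the blow-up measures the stiffness of the structure. It enters the derivation of lower dimensional theories \cite{FJMhier} and the scaling of buckling loads \cite{GT}.

This paper is concerned with the dependence of that rate on the geometry. Let $S$ be a compact hypersurface in $\R^{n+1}$ and let $S^h$ be the shell of thickness $h$ around it. The \emph{Korn constant} $K(S^h)$ is the least number such that:
\begin{equation}\label{korn}
\min_{A\in so(n+1)}\int_{S^h}|\nabla u-A|^2\leq K(S^h)\int_{S^h}|\sym\nabla u|^2
\qquad\forall u\in H^1(S^h,\R^{n+1}).
\end{equation}
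The problem is to find the order of $K(S^h)$ as $h\to0$.

For plates this order is $h^{-2}$, see Kohn and Vogelius \cite{KV}, and a covering argument gives the upper bound $Ch^{-2}$ for every $S$ \cite{FJMhier,LMP,LM}. For curved shells in $\R^3$, under conditions of Dirichlet type on the lateral boundary and some further hypotheses, the order depends on the sign of the Gauss curvature. Grabovsky and Harutyunyan \cite{GH} obtained $h^{-3/2}$ for zero curvature. Harutyunyan \cite{Har} obtained $h^{-1}$ for positive and $h^{-4/3}$ for negative curvature. Yao \cite{Yao} treated more general parabolic and elliptic shells, and certain surfaces of mixed type have recently been studied by Chen and Yao \cite{CY}.

For $n\geq3$ the available theory is qualitative. By the Beez--Killing theorem (see \cite{Spivak}), a hypersurface with three nonzero principal curvatures is rigid, even locally. Sacksteder \cite{Sack} proved the rigidity of closed hypersurfaces under a mild condition on their planar points, and Dajczer and Rodr\'{\i}guez \cite{DR} proved the infinitesimal versions of both results. A closed hypersurface of general shape has principal curvatures which vanish and change sign, and these theorems do not say how much stiffness is lost as a result. Lewicka and M\"uller \cite{LM} obtained estimates uniform in $h$, in any dimension, for fields tangent to the faces of the shell. For unconstrained fields we know of no earlier bound with a power better than $h^{-2}$.

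\medskip

We determine the order of $K(S^h)$ for all closed hypersurfaces of \emph{finite type}, a class which is open and dense for every $n\geq3$. The precise statements are in section \ref{sec_results}; the following heuristic argument explains the exponents. Consider a displacement of $S$ whose normal component has unit size and oscillates with a large frequency $k$ in the direction $\xi$. Its gradient has size $k$, and it produces a bending strain of size $hk^2$. The tangential component can cancel all of the stretching, except for a multiple of the second fundamental form restricted to the hyperplane $\ker\xi$. The soft modes therefore concentrate where this restriction vanishes.

When $n=2$ the restriction is a single function on $T^*S$. When $n\geq3$ it has several components, and the corresponding operators need not commute. If it takes a Poisson bracket of length $r$ to obtain a nonzero value, then by the uncertainty principle the least possible stretching is $k^{-1+1/r}$. Balancing stretching against bending gives:
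$$K(S^h)\sim h^{-(4r-2)/(3r-1)}.$$
This is Theorem \ref{thkorn}. The exponents $1$, $6/5$, $5/4$, $14/11,\ldots$ are the only ones possible below $4/3$. Each of them occurs, and generically only the first three do (Theorem \ref{thgeneric}).

The same constant is optimal in the nonlinear rigidity estimate, below an explicit energy level (Theorem \ref{thrigid}). We also prove a quantitative form of the Beez--Killing theorem: a piece of a hypersurface with three nonzero principal curvatures and a free edge is as stiff as a whole sphere (Theorem \ref{thboundary}).

\medskip

Several ingredients come from earlier work. The passage from $S^h$ to $S$ uses the approximation of the gradient by a matrix field on the mid-surface. This is due to \cite{FJMgeo,FJMhier} for plates, and to Lewicka, Mora and Pakzad \cite{LMP} and to \cite{LM} for shells. The scheme of combining a membrane estimate with an interpolation inequality is that of \cite{GH,Har,Yao}. The characteristics of the linearized isometry system were studied by Bryant, Griffiths and Yang \cite{BGY}, and our case $r=1$ is the ellipticity condition of Tanaka \cite{Tan}. The upper bound rests on the sharp pseudodifferential form of H\"ormander's theorem \cite{Hor}, due to Bolley, Camus and Nourrigat \cite{BCN}. The lower bound uses wave packets adapted to symplectic boxes, an idea of Fefferman and Phong \cite{FP}.

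For hypersurfaces of infinite type we only prove that the exponent cannot be less than $4/3$. In $\R^3$ every closed surface other than an ovaloid has infinite type, so the method gives no new upper bound there. We also do not know whether the energy level in Theorem \ref{thrigid} is optimal when $r\geq2$.

\section{A summary of the main results}\label{sec_results}

Let $n\geq3$ and let $S$ be a smooth, compact, connected and oriented hypersurface embedded in $\R^{n+1}$. Unless stated otherwise, $S$ has no boundary. We write $\vec n$ for the unit normal and $\Pi=\nabla\vec n$ for the shape operator, viewed as a symmetric $(n+1)\times(n+1)$ matrix which annihilates $\vec n$. For small $h>0$ we set:
$$S^h=\{x+t\vec n(x);~x\in S,~|t|<h/2\},\qquad \pi(x+t\vec n(x))=x.$$
The letters $c,C$ denote positive constants which are independent of $h$, of the frequency parameters, and of the fields being estimated.

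For $(x,\xi)\in T^*S\setminus0$, let $\varpi(x,\xi)$ be the orthogonal projection of $\R^{n+1}$ onto the $(n-1)$-dimensional space $\ker\xi\subset T_xS$. Define:
$$p(x,\xi)=\varpi(x,\xi)\,\Pi(x)\,\varpi(x,\xi).$$
The entries $p_a$ of this matrix are smooth real functions, homogeneous of degree $0$ in $\xi$. We use the Poisson bracket $\{f,g\}=\sum_i(\partial_{\xi_i}f\,\partial_{x_i}g-\partial_{x_i}f\,\partial_{\xi_i}g)$. A \emph{bracket of length $l$} is a function of the form:
$$\{p_{a_1},\{p_{a_2},\ldots\{p_{a_{l-1}},p_{a_l}\}\ldots\}\},$$
the brackets of length $1$ being the functions $p_a$ themselves.

\begin{definition}
The \emph{type} $r(x,\xi)$ is the least length of a bracket which does not vanish at $(x,\xi)$, and it is $\infty$ if there is no such bracket. The type of $S$ is $r(S)=\sup r(x,\xi)$.
\end{definition}

For an integer $r\geq1$ we put:
$$\gamma_r=\frac{4r-2}{3r-1},\qquad \beta_r=2+\frac{(n+2)r-2}{3r-1}.$$
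Our main result is:

\begin{theorem}\label{thkorn}
\begin{itemize}
\item[(i)] If $r=r(S)$ is finite, then for all small $h$:
$$c\,h^{-\gamma_r}\leq K(S^h)\leq C\,h^{-\gamma_r}.$$
\item[(ii)] If $r(S)=\infty$, then $\lim_{h\to0}h^\gamma K(S^h)=\infty$ for every $\gamma<4/3$.
\end{itemize}
\end{theorem}

For most hypersurfaces the type can be read from the principal curvatures. Call a point $x\in S$ \emph{soft} if $\Pi(x)$ has at most one positive and at most one negative eigenvalue.

\begin{theorem}\label{thgeneric}
\begin{itemize}
\item[(i)] For all $S$ in a set which is open and dense in the $\mathcal C^\infty$ topology, the type is finite and:
$$K(S^h)\sim\begin{cases}
h^{-1}&\text{if $S$ has no soft points,}\\
h^{-6/5}&\text{if $S$ has soft points, but no points where $\operatorname{rank}\Pi=1$,}\\
h^{-5/4}&\text{if $\operatorname{rank}\Pi=1$ at some point.}
\end{cases}$$
Within this set, the second case occurs if and only if $n\leq4$, and the third if and only if $n=3$.
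\item[(ii)] For every $n\geq3$ and every integer $r\geq1$ there exists $S\subset\R^{n+1}$ with $r(S)=r$.
\end{itemize}
\end{theorem}

Here $\sim$ means that the ratio of the two sides stays between $c$ and $C$. We turn to the nonlinear estimate. For $y\in H^1(S^h,\R^{n+1})$ define:
$$E^h(y)=\frac1h\int_{S^h}\dist^2(\nabla y,SO(n+1)).$$

\begin{theorem}\label{thrigid}
Assume that $r=r(S)$ is finite.
\begin{itemize}
\item[(i)] There are $c,C>0$ such that for all small $h$ and all $y$ with $E^h(y)\leq c\,h^{\beta_r}$:
\begin{equation}\label{rigid}
\min_{Q\in SO(n+1)}\frac1h\int_{S^h}|\nabla y-Q|^2\leq C\,h^{-\gamma_r}E^h(y).
\end{equation}
\item[(ii)] The factor $h^{-\gamma_r}$ cannot be replaced by $o(h^{-\gamma_r})$, whatever positive bound is imposed on $E^h(y)$.
\item[(iii)] If $r=1$, then (i) becomes false when $\beta_1=2+n/2$ is replaced by any smaller number.
\end{itemize}
\end{theorem}

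Our last result is local.

\begin{theorem}\label{thboundary}
Let $S$ have a smooth boundary, and assume that $\operatorname{rank}\Pi\geq3$ at every point of $S$, the boundary included. Then $c\,h^{-1}\leq K(S^h)\leq C\,h^{-1}$ for all small $h$.
\end{theorem}

Theorem \ref{thgeneric} is deduced from Theorem \ref{thkorn} in section \ref{sec_type}. The upper bounds in Theorems \ref{thkorn} and \ref{thrigid} are proved in sections \ref{sec_sub} and \ref{sec_upper}, and their optimality in section \ref{sec_lower}. Section \ref{sec_boundary} contains the proof of Theorem \ref{thboundary}. Two auxiliary lemmas are proved in the appendices.

\begin{remark}
{\bf 1.} Some bound on the energy is necessary in Theorem \ref{thrigid}. If $J$ is a reflection, the eversion $y(x+t\vec n)=J(x-t\vec n)$ has $E^h(y)\leq Ch^2$, while its gradient is close to the nonconstant field $J(\Id-2\vec n\otimes\vec n)$.

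{\bf 2.} The problem is of interest only in codimension one. On a tube of radius $h$ around a submanifold of higher codimension, take $u(x+\nu)=A(x)\nu$ for normal vectors $\nu$, where $A$ is a nonconstant skew field annihilating the tangent spaces. Then $\nabla u=A+\mathcal O(h)$, so the Korn constant is at least $ch^{-2}$.
\end{remark}

\section{The type of a hypersurface and a proof of Theorem \ref{thgeneric}}\label{sec_type}

Fix a point of $T^*S\setminus0$, and let $\mathcal I_l$ be the ideal of germs generated by the brackets of length at most $l$. By the Leibniz rule, $\mathcal I_{l+1}$ is generated by $\mathcal I_l$ and by the functions $\{f,g\}$ with $f\in\mathcal I_1$, $g\in\mathcal I_l$. Hence the type can be computed from any set of generators of $\mathcal I_1$.

Write $S$ locally as the graph of a function $f(x_1,\ldots,x_n)$, whose derivatives we denote by subscripts. The second fundamental form is a nonvanishing multiple of $\nabla^2f$. Where $\xi_1\neq0$, the space $\ker\xi$ is spanned by the vectors $\partial_i-\theta_i\partial_1$, with $\theta_i=\xi_i/\xi_1$. Therefore $\mathcal I_1$ is generated by:
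\begin{equation}\label{gen}
q_{ij}=f_{ij}-\theta_if_{1j}-\theta_jf_{1i}+\theta_i\theta_jf_{11},\qquad 2\leq i,j\leq n.
\end{equation}

A quadratic form vanishes on some hyperplane exactly when it is a product of two real linear forms. Thus $x$ is soft if and only if $r(x,\xi)\geq2$ for some $\xi$. Given such a pair, we choose Cartesian coordinates in which $x=0$, $\nabla f(0)=0$, $\xi$ is a positive multiple of $dx_1$, and $f_{1j}(0)=0$ for $j\geq3$. We call these coordinates \emph{adapted}. The only second derivatives of $f$ which may be nonzero at $0$ are then $f_{11}$ and $f_{12}$.

\begin{lemma}\label{lemtype}
Let $r(x,\xi)\geq2$. In adapted coordinates, with all derivatives evaluated at $0$:
\begin{itemize}
\item[(i)] If $\operatorname{rank}\Pi(x)=2$, and $f_{ijl}\neq0$ for some $i,j\geq2$ and $l\geq3$, then $r(x,\xi)=2$.
\item[(ii)] If $\operatorname{rank}\Pi(x)=1$, then $r(x,\xi)\geq3$, with equality provided that $f_{233}^2\neq f_{223}f_{333}$.
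\item[(iii)] If $\Pi(x)=0$, then $r(x,\xi)=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
By homogeneity we may take $\xi=dx_1$. At this point (\ref{gen}) gives:
\begin{equation}\label{br2}
\{q_{ij},q_{kl}\}=f_{1k}f_{ijl}+f_{1l}f_{ijk}-f_{1i}f_{jkl}-f_{1j}f_{ikl}.
\end{equation}
In case (i) we have $f_{12}\neq0$, and for $j,k,l\geq3$:
$$\{q_{22},q_{2l}\}=-f_{12}f_{22l},\quad \{q_{22},q_{kl}\}=-2f_{12}f_{2kl},\quad \{q_{2j},q_{kl}\}=-f_{12}f_{jkl}.$$
One of these numbers is nonzero.

In case (ii) we have $f_{12}=0$ and $f_{11}\neq0$, so all the brackets (\ref{br2}) vanish. On the fibre $x=0$ there holds $q_{ii}=f_{11}\theta_i^2$, and consequently:
$$\{q_{33},q_{22}\}(0,\xi)=\frac{2f_{11}}{\xi_1}\big(f_{223}\theta_3-f_{233}\theta_2\big)+\mathcal O(|\theta|^2).$$
At the given point $\{q_{33},\cdot\}=-\sum_mf_{33m}\partial_{\xi_m}$. Hence:
$$\{q_{33},\{q_{33},q_{22}\}\}=2f_{11}\big(f_{233}^2-f_{223}f_{333}\big).$$

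In case (iii) all the $q_{ij}$ vanish on the fibre $x=0$, and this property is preserved by Poisson brackets.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thgeneric}.}

\noindent{\bf 1.} We define a set $\mathcal Z$ of exceptional pairs $(\nabla^2f(0),\nabla^3f(0))$. Recall that the symmetric $n\times n$ matrices of rank $j$ form a submanifold of codimension $(n-j)(n-j+1)/2$.

For $n\geq5$, let $\mathcal Z$ consist of the pairs with $\operatorname{rank}\nabla^2f\leq2$. Its codimension is $(n-2)(n-1)/2>n$.

For $n\in\{3,4\}$, we first put in $\mathcal Z$ the pairs for which $\nabla^2f$ is indefinite of rank $2$, and the condition of Lemma \ref{lemtype} (i) fails for one of its two null hyperplanes. This failure imposes at least three independent linear equations on $\nabla^3f$. The codimension is thus at least $1+3$ when $n=3$, and at least $3+3$ when $n=4$. When $n=4$ we add all pairs of rank at most $1$, which have codimension $6$. When $n=3$ we add the pairs of rank $0$, of codimension $6$, and the pairs of rank $1$ with $f_{233}^2=f_{223}f_{333}$ in all adapted coordinates, of codimension at least $3+1$.

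In each case the closure of $\mathcal Z$ is semialgebraic, invariant under orthogonal changes of coordinates, and of codimension greater than $n$. By Thom's transversality theorem, the embeddings whose $3$-jets avoid it form an open and dense set. For these, Lemma \ref{lemtype} gives $r(S)=1$, $2$ and $3$ in the three cases listed in (i), and the rates follow from Theorem \ref{thkorn}. Moreover, soft points are absent when $n\geq5$, and points of rank $1$ are absent when $n\geq4$.

\medskip

{\bf 2.} We show that the remaining cases occur on open sets. For $n=3$ consider the torus:
$$\big\{\big((2+\cos t)e^{i\phi_1},(2+\sin t)e^{i\phi_2}\big)\big\}\subset\mathbb C^2.$$
Its principal curvatures are $1$, $\kappa_1=\cos t/(2+\cos t)$ and $\kappa_2=\sin t/(2+\sin t)$. The soft points are those with $t=\pi$ or $t=3\pi/2$. At $t=\pi$, the kernel of $\Pi$ is spanned by a unit vector $v$ parallel to $\partial_{\phi_2}$. Each null hyperplane contains $v$ and a vector $\tau$ with $dt(\tau)\neq0$, and $(\nabla_\tau\Pi)(v,v)=\partial_\tau\kappa_2\neq0$. Since $\nabla^3f(0)=\pm\nabla\Pi$, Lemma \ref{lemtype} (i) applies. The case $t=3\pi/2$ is symmetric, so the torus has type $2$. Every nearby hypersurface has soft points, because $\kappa_2$ changes sign, and has no points of rank $1$.

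Next, consider the functions:
$$x_1^2+x_2^3+x_3^3+x_1x_2x_3\quad(n=3),\qquad x_1x_2+x_3^3+x_4^3+x_1x_3x_4\quad(n=4).$$
At the origin their Hessians meet transversally the matrices of rank $1$ and the indefinite matrices of rank $2$, respectively. Such points persist under perturbation. Finally, the graph of any smooth function $f$ over a ball lies in a closed hypersurface: apply the map $(x,z)\mapsto(x,z+f(x))$ to a smooth convex hypersurface with a large flat face in $\{z=0\}$. This completes the proof of (i).

\medskip

{\bf 3.} The sphere has type $1$, and the torus above settles the case $(n,r)=(3,2)$ of (ii). In the other cases take:
$$f=x_1x_2+x_3^{r+1}+\ldots+x_n^{r+1}.$$
Here $p(x,\xi)=0$ exactly when $x_3=\ldots=x_n=0$ and $\xi$ is parallel to $dx_1$ or $dx_2$. Near the first of these directions, (\ref{gen}) shows that $\mathcal I_1$ is generated by $\xi_2,\ldots,\xi_n$ and $x_3^{r-1},\ldots,x_n^{r-1}$. The type at these points is therefore $r$, and the second direction is symmetric.

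Let $\iota$ be an embedding of the sphere whose image contains the graph of $f$ over $\{|x|<3\}$. Let $\iota_j\to\iota$ be embeddings from the dense set of step 1. Take a smooth function $\zeta$ which equals $0$ on the graph over $\{|x|\leq1\}$ and equals $1$ off the graph over $\{|x|<2\}$, and consider $\iota+\zeta(\iota_j-\iota)$ with $j$ large. Over $\{|x|\leq2\}$ its type is at most $r$, since this is an open condition, and the value $r$ is attained over the origin. Elsewhere its type is at most $3$ if $n=3$, and at most $2$ if $n\geq4$. Hence the type of this hypersurface is $r$.\qed

\section{A subelliptic estimate for the strain on $S$}\label{sec_sub}

Let $\Lambda=(1-\Delta_S)^{1/2}$ and $\|v\|_\sigma=\|\Lambda^\sigma v\|_{L^2(S)}$. Scalar operators act on vector and matrix fields through their Cartesian components. Fix a smooth function $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, and put:
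$$\chi_\lambda=\chi(\Lambda/\lambda),\qquad\lambda\geq1.$$
These operators form a bounded family of pseudodifferential operators of order $0$ (see \cite{Taylor}, Chapter XII). In particular, if $T$ is a scalar operator of order $m$, then $[T,\chi_\lambda]$ is bounded from $H^\sigma$ to $H^{\sigma-m+1}$, uniformly in $\lambda$.

The strain of a vector field $V:S\to\R^{n+1}$ is the symmetric form on $TS$ given by $e(V)(\tau,\tau)=\partial_\tau V\cdot\tau$. Splitting $V=V_{tan}+w\vec n$, we have:
$$e(V)=DV_{tan}+w\Pi,$$
where $D$ is the symmetrized covariant derivative. The strain vanishes on the space $\mathcal R$ of fields $Ax+a$, with $A\in so(n+1)$ and $a\in\R^{n+1}$.

The principal symbol of $D$ is the injective map $\eta\mapsto i\sym(\xi\otimes\eta)$. Let $B=ND^*$, where $N$ is a parametrix of the elliptic operator $D^*D$. Then $B$ has order $-1$ and $BD-\Id$ is smoothing. The principal symbol of $\Id-DB$ is the orthogonal projection onto the complement of $\{\sym(\xi\otimes\eta)\}$, which is the map $F\mapsto\varpi F\varpi$. Define:
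$$Pw=(\Id-DB)(w\Pi).$$
The entries $P_a$ of $P$ are classical scalar operators of order $0$, with principal symbols $p_a$. Modulo smoothing operators applied to $V$, there holds:
\begin{equation}\label{elim}
Pw\equiv(\Id-DB)\,e(V),\qquad V_{tan}\equiv B\,e(V)-B(w\Pi).
\end{equation}

We shall use two known results. The first is usually stated microlocally; the form below follows by a partition of unity.

\begin{theorem}[\cite{BCN}]\label{thBCN}
Let $X_1,\ldots,X_m$ be classical pseudodifferential operators of order $1$ on a closed manifold, with real principal symbols. Assume that at every nonzero covector, some Poisson bracket of these symbols, of length at most $r$, does not vanish. Then for all smooth $v$:
$$\|v\|_{1/r}\leq C\Big(\sum_j\|X_jv\|_0+\|v\|_0\Big).$$
\end{theorem}

\begin{theorem}[\cite{DR}]\label{thDR}
Let $S\subset\R^{n+1}$, $n\geq3$, be a closed connected hypersurface with no open subset on which $\Pi=0$. Then every smooth field $V$ with $e(V)=0$ belongs to $\mathcal R$.
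\end{theorem}

\begin{proposition}\label{propsub}
Let $r=r(S)$ be finite and let $s=1-1/r$. Let $V\in H^1(S,\R^{n+1})$ be orthogonal to $\mathcal R$ in $L^2(S)$. Then:
\begin{itemize}
\item[(i)] $\|V\|_{\sigma-s}\leq C_\sigma\|e(V)\|_\sigma$ for every $\sigma\leq0$.
\item[(ii)] For every $\lambda\geq1$ and every splitting $e(V)=e_1+e_2$ into symmetric forms on $TS$:
$$\|\chi_\lambda V\|_{-s}\leq C\big(\|e_1\|_0+\lambda^n\|e_2\|_{-n}+\lambda^{-2}\|V\|_1\big).$$
\end{itemize}
\end{proposition}

\begin{proof}
{\bf 1.} In this step $\sigma$ is any real number and $V$ is any field in $H^{\sigma-1}$. The operators $X_a=\Lambda P_a$ have principal symbols $|\xi|p_a$. These generate $\mathcal I_1$, so Theorem \ref{thBCN} applies. We use it for $v=\Lambda^{\sigma-1}\chi_\lambda w$, noting that:
$$X_av=\Lambda^\sigma\chi_\lambda P_aw+\Lambda\,[P_a,\Lambda^{\sigma-1}\chi_\lambda]\,w.$$
The last operator has order $\sigma-1$, uniformly in $\lambda$. Hence:
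$$\|\chi_\lambda w\|_{\sigma-s}\leq C\big(\|\chi_\lambda Pw\|_\sigma+\|w\|_{\sigma-1}\big).$$
The $H^\sigma$ norms of $[\chi_\lambda,\vec n]w$ and of $B(w\Pi)$ are bounded by $C\|w\|_{\sigma-1}$. In view of (\ref{elim}), we obtain:
\begin{equation}\label{basic}
\|\chi_\lambda V\|_{\sigma-s}\leq C\big(\|\chi_\lambda(\Id-DB)e(V)\|_\sigma+\|\chi_\lambda Be(V)\|_\sigma+\|V\|_{\sigma-1}\big).
\end{equation}
If $e(V)\in H^\sigma$, then letting $\lambda\to\infty$ shows that $V\in H^{\sigma-s}$ and:
\begin{equation}\label{apriori}
\|V\|_{\sigma-s}\leq C\big(\|e(V)\|_\sigma+\|V\|_{\sigma-1}\big).
\end{equation}

\medskip

{\bf 2.} Each application of (\ref{apriori}) gains $1/r$ derivatives, so every distribution $V$ with $e(V)=0$ is smooth. By Lemma \ref{lemtype} (iii), $\Pi$ vanishes nowhere, and Theorem \ref{thDR} gives $V\in\mathcal R$.

If (i) were false, there would be fields $V_j\perp\mathcal R$ with $\|V_j\|_{\sigma-s}=1$ and $\|e(V_j)\|_\sigma\to0$. Since $s<1$, a subsequence converges in $H^{\sigma-1}$. The limit has zero strain and is orthogonal to $\mathcal R$, so it is $0$. This contradicts (\ref{apriori}).

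\medskip

{\bf 3.} To prove (ii), put $m=\|e_1\|_0+\lambda^n\|e_2\|_{-n}$. For any operator $T$ of order at most $0$ we have $\|\chi_\lambda Te(V)\|_0\leq Cm$. Thus (\ref{basic}) with $\sigma=0$ gives:
$$\|\chi_\lambda V\|_{-s}\leq C\big(m+\|V\|_{-1}\big).$$
By interpolation, for every $\delta>0$:
$$\|V\|_{-1}\leq\|\chi_\lambda V\|_{-1}+\lambda^{-2}\|V\|_1\leq\delta\|\chi_\lambda V\|_{-s}+C_\delta\|V\|_{-n-1}+\lambda^{-2}\|V\|_1.$$
By (i) we have $\|V\|_{-n-1}\leq C\|e(V)\|_{-n}\leq Cm$. It remains to choose $\delta$ small.
\end{proof}

\section{Rigidity of low energy deformations: the upper bounds}\label{sec_upper}

We first record the Bernstein inequalities that we need. If the spectrum of $v$ with respect to $\Lambda$ lies in $[1,\mu]$, then $\|v\|_{L^\infty}\leq C\|v\|_0^{1/2}\|v\|_n^{1/2}\leq C\mu^{n/2}\|v\|_0$. By duality, the spectral projection on $[1,\mu]$ maps $L^1$ to $L^2$ with norm at most $C\mu^{n/2}$. Summing over dyadic values of $\mu$ and using $n>2$, we get:
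\begin{equation}\label{bern}
\begin{split}
\|\chi_\lambda G\|_{L^\infty}&\leq C\lambda^{n/2-1}\|G\|_1,\\
\|\chi_\lambda F\|_0+\lambda^n\|(1-\chi_\lambda)F\|_{-n}&\leq C\lambda^{n/2}\|F\|_{L^1}.
\end{split}
\end{equation}

\medskip

\noindent{\bf Proof of Theorem \ref{thrigid} (i).}

\noindent Put $\varepsilon=E^h(y)^{1/2}$, $s=1-1/r$ and $\lambda=h^{-1/(2+s)}$. Then:
\begin{equation}\label{param}
\lambda^{1+s}=\frac1{\lambda h}=h^{-\gamma_r/2},\qquad\frac{\lambda^{s+n/2}}h=h^{-\beta_r/2}.
\end{equation}

{\bf 1.} Let $Y$ be the average of $y$ across the thickness, and let $R$ be the matrix field given by Lemma \ref{lemapprox} for $\mathcal K=SO(n+1)$. After composing $y$ with a rigid motion, we may assume that the identity is a proper rigid motion closest to $Y$ in $L^2(S)$. Then $V=Y-\mathrm{id}$ is orthogonal to $\mathcal R$. Setting $G=R-\Id$, we have:
\begin{equation}\label{VG}
\|\nabla V-G|_{TS}\|_0\leq C\varepsilon.
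\end{equation}

By Lemma \ref{lemapprox} and the Poincar\'e inequality, there are $Q_0\in SO(n+1)$ and $a_0\in\R^{n+1}$ with $\|R-Q_0\|_1+\|Y-Q_0x-a_0\|_0\leq C\varepsilon/h$. The choice of the normalization then gives $\|(Q_0-\Id)x+a_0\|_0\leq C\varepsilon/h$. Since $S$ lies in no hyperplane, it follows that $|Q_0-\Id|\leq C\varepsilon/h$. Next, every $Q\in SO(n+1)$ satisfies $|Q-\Id|\leq C|(Q-\Id)|_{T_xS}|$, because $Q\vec n$ is the vector product of the images of an oriented orthonormal basis of $T_xS$. These two observations yield:
\begin{equation}\label{Gbounds}
\|G\|_1\leq C\varepsilon/h,\qquad\|G\|_0\leq C\big(\|V\|_1+\varepsilon\big).
\end{equation}

\medskip

{\bf 2.} The high frequencies of $V$ are controlled by bending. Taking the divergence in (\ref{VG}), we find:
\begin{equation}\label{high}
\|(1-\chi_\lambda)V\|_1\leq C\|(1-\chi_\lambda)\Delta_SV\|_{-1}\leq C\big(\varepsilon+\lambda^{-1}\|G\|_1\big)\leq Ch^{-\gamma_r/2}\varepsilon.
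\end{equation}

\medskip

{\bf 3.} The low frequencies are controlled by stretching. Since $R$ is bounded, there holds $|R^TR-\Id|\leq C\dist(R,SO(n+1))$, and so $\|2\sym G+G^TG\|_0\leq C\varepsilon$. For a matrix field $F$, let $F_{tan}$ denote the symmetric form which $\sym F$ induces on $TS$. By (\ref{VG}):
$$\big\|e(V)+\tfrac12(G^TG)_{tan}\big\|_0\leq C\varepsilon.$$
Write $G^TG=G^T(\chi_\lambda G)+F$, where $F=G^T\big((1-\chi_\lambda)G\big)$ satisfies $\|F\|_{L^1}\leq\lambda^{-1}\|G\|_0\|G\|_1$. Define:
$$e_2=-\tfrac12\big((1-\chi_\lambda)F\big)_{tan},\qquad e_1=e(V)-e_2.$$
In view of (\ref{bern}):
$$\|e_1\|_0+\lambda^n\|e_2\|_{-n}\leq C\big(\varepsilon+\lambda^{n/2-1}\|G\|_1\|G\|_0\big).$$
We insert this in Proposition \ref{propsub} (ii) and use (\ref{param}) and (\ref{Gbounds}), to obtain:
\begin{equation}\label{low}
\begin{split}
\|\chi_\lambda V\|_1&\leq C\lambda^{1+s}\|\chi_\lambda V\|_{-s}\\
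&\leq Ch^{-\gamma_r/2}\varepsilon+C\big(h^{-\beta_r/2}\varepsilon+\lambda^{s-1}\big)\big(\|V\|_1+\varepsilon\big).
\end{split}
\end{equation}

\medskip

{\bf 4.} If $h$ and $h^{-\beta_r}\varepsilon^2$ are small enough, the coefficient of $\|V\|_1$ in (\ref{low}) is at most $1/2$. Adding (\ref{high}) and (\ref{low}) then gives $\|V\|_1\leq Ch^{-\gamma_r/2}\varepsilon$. By (\ref{Gbounds}) the same bound holds for $\|G\|_0$. Together with the estimate on $\nabla y-R\circ\pi$ in Lemma \ref{lemapprox}, this proves (\ref{rigid}).\qed

\bigskip

\noindent{\bf Proof of the upper bound in Theorem \ref{thkorn}.}

\noindent Fix $h$ and a field $u$ which is smooth on the closure of $S^h$. For $y_\tau=\mathrm{id}+\tau u$ we have $hE^h(y_\tau)=\tau^2\int_{S^h}|\sym\nabla u|^2+\mathcal O(\tau^3)$. For small $\tau$, the estimate (\ref{rigid}) provides rotations $Q_\tau$ such that:
$$\int_{S^h}\Big|\nabla u-\frac{Q_\tau-\Id}\tau\Big|^2\leq Ch^{-\gamma_r}\int_{S^h}|\sym\nabla u|^2+\mathcal O(\tau).$$
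The matrices $(Q_\tau-\Id)/\tau$ are bounded, and their limit points as $\tau\to0$ are skew. By density, (\ref{korn}) holds with the same constant as (\ref{rigid}).\qed

\section{The test displacements: the lower bounds}\label{sec_lower}

The Kirchhoff--Love extension reduces the lower bound to a question on $S$. In the next lemma $S$ may have a boundary, and $\|\cdot\|_j$ is the norm of $H^j(S)$. We allow complex valued fields, for which (\ref{korn}) holds with the same constant.

\begin{lemma}\label{lemKL}
Every smooth field $V:S\to\mathbb C^{n+1}$ satisfies:
$$\|V\|_1\leq CK(S^h)^{1/2}\big(\|e(V)\|_0+h\|V\|_2\big)+C\|V\|_0.$$
\end{lemma}

\begin{proof}
Let $b$ be the tangent field defined by $b\cdot\tau=-\vec n\cdot\partial_\tau V$, and put $u(x+t\vec n)=V(x)+tb(x)$. Then $(\nabla u)\vec n=b$ and $(\nabla u)\tau=(\nabla V+t\nabla b)(\Id+t\Pi)^{-1}\tau$ for $\tau\in T_xS$. At $t=0$ the symmetric part of $\nabla u$ equals $e(V)$, and across the thickness $\nabla u$ varies by at most $Ch(|\nabla V|+|\nabla^2V|)$. As $K(S^h)\geq1$, the inequality (\ref{korn}) yields a constant matrix $A$ with:
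$$\|\nabla V-A|_{TS}\|_0\leq CK(S^h)^{1/2}\big(\|e(V)\|_0+h\|V\|_2\big).$$
By the Poincar\'e inequality the same bound holds for $\|V-Ax-a\|_1$, with a suitable vector $a$. The lemma follows, because $\|Ax+a\|_1\leq C\|Ax+a\|_0$.
\end{proof}

The following lemma shows that the loss of derivatives in Proposition \ref{propsub} is attained at every frequency.

\begin{lemma}\label{lemmode}
Let $r$ be an integer with $1\leq r\leq r(S)$, and let $s=1-1/r$. For every large $k$ there exists a smooth function $w:S\to\mathbb C$ such that:
$$\|w\|_0\geq c,\qquad\|w\|_j\leq Ck^j\quad\text{for }-1\leq j\leq2,\qquad\|Pw\|_0\leq Ck^{-s}.$$
\end{lemma}

\begin{proof}
{\bf 1.} For $r=1$ take $w=\zeta e^{ikx_1}$, where $\zeta$ is a cut-off function in a chart. Let now $r\geq2$. Choose $\rho_0\in T^*S\setminus0$ with $r(\rho_0)\geq r$, and identify a neighborhood of its base point with an open subset of $\R^n$.

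We apply Lemma \ref{lemnormal} to the functions $p_a$, all with weight $1$. It gives a local symplectic map $\kappa$ of $T^*\R^n$ with $\kappa(0)=\rho_0$, and numbers $\mu_i\in[1,r/2]$, with the following property. If $y_i$ has degree $\mu_i$ and $\eta_i$ has degree $r-\mu_i$, then the Taylor series of $(p_a\circ\kappa)(y,\eta)$ contains only monomials of degree at least $r-1$.

\medskip

{\bf 2.} Put $\hbar=1/k$ and $\delta=\hbar^{1/r}$, and let $\Op_\hbar$ denote the semiclassical Weyl quantization. Let $g$ be a Gaussian with unit norm in $L^2(\R^n)$, and define:
$$g_\delta(y)=\delta^{-(\mu_1+\ldots+\mu_n)/2}\,g\big(\delta^{-\mu_1}y_1,\ldots,\delta^{-\mu_n}y_n\big).$$
Let $a(y,\eta)$ be bounded together with all its derivatives, and let its Taylor series contain only monomials of degree at least $r-1$. We claim that:
\begin{equation}\label{box}
\|\Op_\hbar(a)g_\delta\|_{L^2}\leq C\delta^{r-1}=Ck^{-s}.
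\end{equation}
By a change of variables, the left hand side equals $\|\Op_1(a_\delta)g\|_{L^2}$, where $a_\delta(y,\eta)=a(\delta^{\mu_i}y_i,\delta^{r-\mu_i}\eta_i)$. Every coordinate has degree at least $1$, so Taylor's formula with a remainder of order $r-1$ gives:
$$|\partial^\alpha a_\delta(y,\eta)|\leq C_\alpha\delta^{r-1}\big(1+|y|+|\eta|\big)^{r-1}\qquad\forall\alpha.$$
Since $g$ is a Schwartz function, (\ref{box}) follows.

\medskip

{\bf 3.} We use the quantization of local symplectic maps (\cite{Zw}, section 11.2). It provides unitary operators $U_\hbar$ on $L^2(\R^n)$ such that, for every smooth $a$ supported in a small fixed neighborhood of $\rho_0$:
\begin{equation}\label{egorov}
U_\hbar^{-1}\Op_\hbar(a)U_\hbar=\Op_\hbar(a\circ\kappa)+\mathcal O(\hbar)
\end{equation}
in operator norm. Take $\psi\in\mathcal C_c^\infty$ supported in this neighborhood and away from $\{\xi=0\}$, with $\psi=1$ near $\rho_0$. Take a cut-off function $\zeta$ in the chart, equal to $1$ near the projection of the support of $\psi$. Define:
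$$w=\zeta\Op_\hbar(\psi)U_\hbar g_\delta.$$
If $T$ is a classical operator of order $m$ on $S$ with principal symbol $t$, the composition formula gives $\hbar^mT\zeta\Op_\hbar(\psi)=\zeta\Op_\hbar(t\psi)+\mathcal O(\hbar)$ in the $L^2$ operator norm. The choice $T=\Lambda^j$ yields $\|w\|_j\leq Ck^j$. The choice $T=P_a$, combined with (\ref{egorov}) and with (\ref{box}) for the symbol $(p_a\psi)\circ\kappa$, yields $\|P_aw\|_0\leq C(k^{-s}+k^{-1})$.

Finally, $\zeta\Op_\hbar(\psi)=\Op_\hbar(\psi)+\mathcal O(\hbar)$. Applying (\ref{egorov}) to $\psi$ and (\ref{box}) to $1-\psi\circ\kappa$, we see that $w-U_\hbar g_\delta\to0$ in $L^2$. Hence $\|w\|_0\geq c$.
\end{proof}

\noindent{\bf Proof of the lower bounds in Theorem \ref{thkorn}.}

\noindent Let $r\leq r(S)$ be a positive integer, and let $w$ be as in Lemma \ref{lemmode} with $k=h^{-1/(2+s)}$. The field $V=w\vec n-B(w\Pi)$ satisfies $e(V)=Pw$, $\|V\|_0\leq C$ and $\|V\|_2\leq Ck^2$. Moreover:
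$$C\|V\|_1\geq\|w\|_1\geq\|w\|_0^2/\|w\|_{-1}\geq ck.$$
Since $hk^2=k^{-s}$, Lemma \ref{lemKL} gives $ck\leq CK(S^h)^{1/2}k^{-s}+C$. Therefore $K(S^h)\geq ck^{2+2s}=ch^{-\gamma_r}$ for small $h$. Taking $r=r(S)$ completes the proof of (i). If $r(S)=\infty$, then $r$ is arbitrary, and (ii) follows because $\gamma_r\to4/3$.\qed

\bigskip

\noindent{\bf Proof of Theorem \ref{thrigid} (ii) and (iii).}

\noindent{\bf 1.} The linearization at the end of section \ref{sec_upper} involves only deformations of arbitrarily small energy. It shows that any admissible constant in (\ref{rigid}) is at least $K(S^h)$, and this proves (ii).

\medskip

{\bf 2.} For (iii) we use Pogorelov's mirror buckling \cite{Pog}. Since $S$ is closed, it has a point near which it is the graph of a function $f$ with $f(0)=0$, $\nabla f(0)=0$ and $\nabla^2f>0$. Fix a smooth function $g$ with $g=-1$ on $(-\infty,0]$, $g=1$ on $[1,\infty)$, and $\int_0^1(1-g^2)=0$. Let $M\geq1$, and let $h$ be small in terms of $M$. The constants below do not depend on $M$. Put:
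$$a=M^2h,\qquad\ell=Mh,\qquad\sigma=(f-a)/\ell.$$
We replace the parametrization $(x,f(x))$ by $\varphi=(x+U,f+v)$, where:
$$v=\ell\int_\sigma^1(1-g),\qquad U=\frac\ell2\Big(\int_0^\sigma(1-g^2)\Big)\nabla f.$$
Nothing changes where $f\geq a+\ell$, and the cap $\{f\leq a\}$ is reflected in a hyperplane. The ring $\{a\leq f\leq a+\ell\}$ has measure at most $Ca^{n/2-1}\ell$. On this ring $|\nabla f|^2\leq Ca$, and:
$$\nabla(f+v)=g(\sigma)\nabla f,\qquad\nabla U=\tfrac12\big(1-g(\sigma)^2\big)\nabla f\otimes\nabla f+\mathcal O(\ell).$$
Hence the metric changes there by $\mathcal O(\ell+a^2)=\mathcal O(Mh)$, while $|\nabla^2\varphi|\leq Ca/\ell=CM$.

Let $\vec n_\varphi$ be the unit normal to $\varphi$ which agrees with $\vec n$ on the unchanged part. Define $y(x+t\vec n)=\varphi+t\vec n_\varphi$, and extend it by the identity to the rest of $S^h$. Then $\dist(\nabla y,SO(n+1))$ is at most $CMh$ over the ring, at most $Ch$ over the cap, and zero elsewhere. Thus:
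$$E^h(y)\leq CM^{n+1}h^{2+n/2}.$$
Over the cap we have $|(\nabla y-\Id)\vec n|\geq c|\nabla f|$, whereas $\nabla y=\Id$ on more than half of $S^h$. Consequently:
$$\min_{Q\in SO(n+1)}\frac1h\int_{S^h}|\nabla y-Q|^2\geq c\,a^{n/2+1}=cM^{n+2}h^{1+n/2}\geq\frac{cM}h\,E^h(y).$$
For any $\beta<2+n/2$ and fixed $M$, there holds $E^h(y)=o(h^\beta)$. As $M$ is arbitrary, (iii) follows.\qed

\section{Shells with a free edge: a proof of Theorem \ref{thboundary}}\label{sec_boundary}

{\bf 1.} The lower bound follows from Lemma \ref{lemKL} applied to $V=\zeta e^{ikx_1}\vec n$, where $k=h^{-1/2}$ and $\zeta$ is a cut-off function in an interior chart.

For the upper bound, let $u\in H^1(S^h,\R^{n+1})$ and $\varepsilon^2=\frac1h\int_{S^h}|\sym\nabla u|^2$. We apply Lemma \ref{lemapprox} with $\mathcal K=so(n+1)$. It gives a skew field $A$ on $S$, and the average $V$ of $u$, such that:
\begin{equation}\label{lin}
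h^{-1/2}\|\nabla u-A\circ\pi\|_{L^2(S^h)}+h\|\nabla A\|_{L^2(S)}+\|\nabla V-A|_{TS}\|_{L^2(S)}\leq C\varepsilon.
\end{equation}
In particular $\|e(V)\|_{L^2(S)}\leq C\varepsilon$. Cover $S$ by finitely many relatively open sets, each of which is the graph of a smooth function $f$ over a bounded Lipschitz domain $\omega$. Since $S$ is connected, it is enough to find on each of them a constant skew matrix $A_0$ with:
\begin{equation}\label{goal}
\|A-A_0\|^2_{L^2(\omega)}\leq C\varepsilon^2/h.
\end{equation}

\medskip

{\bf 2.} Write $V=(V',v)\in\R^n\times\R$ and $Z=V'+v\nabla f$. In the coordinates of $\omega$ the strain is $e=\sym\nabla Z-v\nabla^2f$. The Saint-Venant operator annihilates $\sym\nabla Z$, and a direct calculation gives, in the sense of distributions:
$$\partial_{jk}e_{il}+\partial_{il}e_{jk}-\partial_{jl}e_{ik}-\partial_{ik}e_{jl}=f_{ik}v_{jl}+f_{jl}v_{ik}-f_{il}v_{jk}-f_{jk}v_{il}.$$

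At each point, the right hand side is an injective linear function of the symmetric matrix $\nabla^2v$. This is the algebraic fact behind the Beez--Killing theorem. To check it, diagonalize $\nabla^2f$, with eigenvalues $\kappa_i$ and $\kappa_1\kappa_2\kappa_3\neq0$. An element of the kernel satisfies $\kappa_iv_{jl}=0$ for distinct $i,j,l$, so it is diagonal. It also satisfies $\kappa_iv_{jj}+\kappa_jv_{ii}=0$ for $i\neq j$. The three numbers $v_{ii}/\kappa_i$ with $i\leq3$ are then pairwise opposite, hence zero, and the other diagonal entries vanish as well.

The linear map in question thus has a left inverse which is smooth on $\bar\omega$, and we get $\|\nabla^2v\|_{H^{-2}(\omega)}\leq C\varepsilon$.

\medskip

{\bf 3.} We now use the inequality of Ne\v cas \cite{Nec}, valid on bounded Lipschitz domains for every integer $m$:
$$\|v\|_{H^m(\omega)}\leq C\big(\|v\|_{H^{m-1}(\omega)}+\|\nabla v\|_{H^{m-1}(\omega)}\big).$$
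Applied to $v$ with $m=0$ and to $\nabla v$ with $m=-1$, it gives $\|v\|_{L^2}\leq C(\|v\|_{H^{-1}}+\|\nabla^2v\|_{H^{-2}})$. By compactness, $v$ is within $C\varepsilon$ of an affine function in $L^2(\omega)$. Every affine function of $x$ is the last component of an element of $\mathcal R$. After subtracting this element we have $\|v\|_{L^2}\leq C\varepsilon$, and hence $\|\sym\nabla Z\|_{L^2}\leq C\varepsilon$. Korn's inequality on $\omega$ now shows that $V$ is within $C\varepsilon$ of an element of $\mathcal R$ in $L^2(\omega)$. Let $A_0$ be the gradient of that element.

A skew matrix is determined, linearly and smoothly in $x$, by its restriction to $T_xS$. Therefore (\ref{lin}) yields $\|A-A_0\|_{H^{-1}(\omega)}\leq C\varepsilon$. By interpolation:
$$\|A-A_0\|^2_{L^2(\omega)}\leq C\|A-A_0\|_{H^{-1}(\omega)}\|A-A_0\|_{H^1(\omega)}\leq C\varepsilon\Big(\|A-A_0\|_{L^2(\omega)}+\frac\varepsilon h\Big),$$
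which implies (\ref{goal}).\qed

\section{Appendix A - approximation of the gradient on the mid-surface}

The following lemma is a version in arbitrary dimension of the approximation results in \cite{LMP} (Appendix A) and \cite{LM}. Here $S$ may have a smooth boundary.

\begin{lemma}\label{lemapprox}
Let $\mathcal K$ be either $SO(n+1)$ or $so(n+1)$. For $y\in H^1(S^h,\R^{n+1})$ put:
$$\varepsilon^2=\frac1h\int_{S^h}\dist^2(\nabla y,\mathcal K),\qquad Y(x)=\frac1h\int_{-h/2}^{h/2}y(x+t\vec n)\,\mathrm dt.$$
There exists a smooth field $R$ on $S$, with values in the convex hull of $\mathcal K$, such that each of the quantities:
$$h^{-1/2}\|\nabla y-R\circ\pi\|_{L^2(S^h)},\quad h\|\nabla R\|_{L^2(S)},\quad\|\dist(R,\mathcal K)\|_{L^2(S)},\quad\|\nabla Y-R|_{TS}\|_{L^2(S)}$$
is at most $C\varepsilon$.
\end{lemma}

\begin{proof}
{\bf 1.} The rigidity estimate of \cite{FJMgeo} states that on a bounded Lipschitz domain $\Omega$, and for $\mathcal K=SO(n+1)$:
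$$\min_{Q\in\mathcal K}\int_\Omega|\nabla y-Q|^2\leq C_\Omega\int_\Omega\dist^2(\nabla y,\mathcal K).$$
The constant is invariant under dilations, and it is uniform over uniformly bilipschitz images of a ball \cite{FJMhier}. By linearization the same is true for $\mathcal K=so(n+1)$.

Let $\{x_i\}$ be a maximal $h$-separated subset of $S$. Let $\Omega_i$ be the part of $S^h$ lying over $S\cap B(x_i,4h)$, and let $E_i=\int_{\Omega_i}\dist^2(\nabla y,\mathcal K)$. The sets $\Omega_i$ have bounded overlap, and the estimate above gives $R_i\in\mathcal K$ with $\int_{\Omega_i}|\nabla y-R_i|^2\leq CE_i$.

\medskip

{\bf 2.} Take a partition of unity $\{\varphi_i\}$ on $S$, with $\varphi_i$ supported in $B(x_i,2h)$ and $|\nabla\varphi_i|\leq C/h$, and set $R=\sum\varphi_iR_i$. Write $j\sim i$ when the supports of $\varphi_i$ and $\varphi_j$ meet. In that case $|\Omega_i\cap\Omega_j|\geq ch^{n+1}$, so $|R_i-R_j|^2\leq Ch^{-n-1}(E_i+E_j)$. On the support of $\varphi_i$ we thus have:
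$$|R-R_i|^2+h^2|\nabla R|^2\leq Ch^{-n-1}\sum_{j\sim i}E_j.$$
Integrating and summing over $i$ proves the first three bounds. The fourth follows from the first and from the identity:
\[
\partial_\tau Y-R\tau=\frac1h\int_{-h/2}^{h/2}\big(\nabla y(x+t\vec n)-R(x)\big)(\Id+t\Pi)\tau\,\mathrm dt,\qquad\tau\in T_xS.\qedhere
\]
\end{proof}

\section{Appendix B - a symplectic normal form}

Reductions of the kind below, which remove one pair of conjugate variables at a time, are a known device in the theory of subelliptic operators (see \cite{FP,Nour}). We prove the statement that was used in section \ref{sec_lower}.

Let $q_1,\ldots,q_N$ be smooth real functions defined near a point $0$ of a symplectic manifold of dimension $2d$. Suppose that each $q_a$ is assigned a positive integer \emph{weight} $m_a$. The weight of a bracket $\{q_{a_1},\{\ldots,q_{a_l}\}\}$, $l\geq1$, is then $m_{a_1}+\ldots+m_{a_l}$.

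\begin{lemma}\label{lemnormal}
Let $r\geq2$ be an integer, and assume that all brackets of weight less than $r$ vanish at $0$. Put:
$$\mu=\min\Big(\{r/2\}\cup\{m_a;~dq_a(0)\neq0\}\Big).$$
Then there exist symplectic coordinates $(y,\eta)$ centered at $0$ and numbers $\mu_1,\ldots,\mu_d\in[\mu,r/2]$ with the following property. If $y_i$ is given degree $\mu_i$ and $\eta_i$ is given degree $r-\mu_i$, then every monomial in the Taylor series of $q_a$ has degree at least $r-m_a$.
\end{lemma}

\begin{proof}
{\bf 1.} We use induction on $d$. Suppose first that $\mu=r/2$, which is always so when $d=0$. Take any symplectic coordinates and give them all degree $r/2$. The conclusion holds, because $q_a(0)=0$ when $m_a<r$, and $dq_a(0)=0$ when $m_a<r/2$.

Suppose now that $\mu<r/2$, say $m_1=\mu$ and $dq_1(0)\neq0$. By Darboux's theorem there are symplectic coordinates $(y_1,y',\eta_1,\eta')$ with $\eta_1=q_1$. Write $H_f=\{f,\cdot\}$, so that $H_{q_1}=\partial_{y_1}$. Let $\{\cdot,\cdot\}'$ be the Poisson bracket in $(y',\eta')$, with $y_1$ and $\eta_1$ treated as parameters:
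\begin{equation}\label{reduced}
\{f,g\}'=H_fg-(\partial_{\eta_1}f)\,H_{q_1}g+(\partial_{\eta_1}g)\,H_{q_1}f.
\end{equation}
Consider the functions $q_{a,k}=H_{q_1}^kq_a$ for $0\leq k<r$, with weights $m_a+k\mu$. We claim that their iterated brackets with respect to $\{\cdot,\cdot\}'$, which we call \emph{reduced brackets}, vanish at $0$ whenever their weight is less than $r$.

\medskip

{\bf 2.} Let $\mathcal F_j$ be the space of germs $g$ such that $H_{q_{a_1}}\cdots H_{q_{a_l}}g(0)=0$ whenever $l\geq0$ and $m_{a_1}+\ldots+m_{a_l}<j$. For $j\leq0$ it contains all germs. We note the following properties.
\begin{itemize}
\item[(a)] $\mathcal F_i\cdot\mathcal F_j\subset\mathcal F_{i+j}$, by the Leibniz rule.
\item[(b)] If $f$ is a bracket of the $q_a$ of weight $m$, then $f\in\mathcal F_{r-m}$ by assumption. Also $H_f\mathcal F_j\subset\mathcal F_{j-m}$, since $H_f$ is an iterated commutator of the fields $H_{q_a}$.
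\item[(c)] If $g(0)=0$ then $g\in\mathcal F_\mu$, since the fields $H_{q_a}$ with $m_a<\mu$ vanish at $0$.
\item[(d)] If $g$ is a reduced bracket of weight $m$, then $\partial_{\eta_1}g\in\mathcal F_{\mu-m}$. This is trivial when $m\geq\mu$. When $m<\mu$, the function $g$ is built from functions $q_a$ which vanish at $0$ together with their differentials. The same is then true of $g$, and (c) applies.
\end{itemize}

We show, by induction on the length, that a reduced bracket of weight $m$ belongs to $\mathcal F_{r-m}$. For length $1$ this is (b). Let $f=q_{a,k}$ have weight $m$, and let $g\in\mathcal F_{r-m'}$ be a reduced bracket of weight $m'$. By (b) and (d), the three terms in (\ref{reduced}) belong, respectively, to:
$$\mathcal F_{r-m-m'},\qquad\mathcal F_{\mu-m}\cdot\mathcal F_{r-m'-\mu},\qquad\mathcal F_{\mu-m'}\cdot\mathcal F_{r-m-\mu}.$$
Hence $\{f,g\}'\in\mathcal F_{r-m-m'}$ by (a). The claim of step 1 follows.

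\medskip

{\bf 3.} The restrictions $\bar q_{a,k}$ of the functions $q_{a,k}$ to $\{y_1=\eta_1=0\}$ therefore satisfy the assumption of the lemma in dimension $2d-2$. Those of weight less than $\mu$ have zero differential at $0$. By the inductive hypothesis, after a symplectic change of $(y',\eta')$ there are degrees $\mu_2,\ldots,\mu_d\in[\mu,r/2]$ for which $\bar q_{a,k}$ contains only monomials of degree at least $r-m_a-k\mu$. Set $\mu_1=\mu$, and write:
$$q_a=\sum_{k<r}\frac{y_1^k}{k!}\,\bar q_{a,k}(y',\eta')+y_1^rf_a+\eta_1g_a,$$
with smooth functions $f_a$ and $g_a$. The monomials of the sum have degree at least $r-m_a$, and those of the second term have degree at least $r$. The monomials of the last term have degree at least $r-\mu$, which suffices when $m_a\geq\mu$. When $m_a<\mu$ we have $g_a(0)=\partial_{\eta_1}q_a(0)=0$. Since every coordinate has degree at least $\mu$, the last term then contains only monomials of degree at least $r$.
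\end{proof}

\end{document}
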